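\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ddc}{dd^c}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Regularity of families of Kähler-Einstein metrics of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the current obtained from the twisted Kähler-Einstein metrics on the fibers of a Kähler fibration, for a generically normal crossings boundary with coefficients in $(0,1]$. Guenancia proved that it is bounded outside the boundary when the adjoint class is Kähler on the fibers and the coefficients are less than one. We prove boundedness on the relative ample locus, outside the boundary, as soon as the class is big on the fibers. When the class is Kähler, we show that the current is smooth outside the boundary and is dominated by a metric with cone and cusp singularities on the total space. We also determine when it is itself a conic Kähler metric.
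\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Consider a surjective holomorphic map $p:X\to Y$ of compact Kähler manifolds, of relative dimension $n\ge1$, and a reduced divisor $D=\sum_{k=1}^rD_k$ whose components dominate $Y$. We suppose that, over a dense Zariski open set $Y^\circ$, the map $p$ is a submersion and $D$ has relative simple normal crossings. We put $X^\circ=p^{-1}(Y^\circ)$. We take the fibers to be connected; if they are not, one argues on each component. Fix numbers $\beta_k\in[0,1)$ and a smooth closed semipositive $(1,1)$-form $\gamma$, and set
$$\alpha=c_1\Big(K_{X/Y}+\sum_k(1-\beta_k)D_k\Big)+\{\gamma\}.$$
If $y\in Y^\circ$ and $\alpha_y=\alpha|_{X_y}$ is big, this class contains a unique positive current $\om_y$ of full Monge-Ampère mass such that
$$\Ric\om_y=-\om_y+\gamma|_{X_y}+\sum_k(1-\beta_k)[D_k|_{X_y}].$$
The potentials of the $\om_y$ define a function on $X^\circ$. We are interested in the regularity of the associated current $\rho$.

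Guenancia \cite{Gue} treated the case where the $\alpha_y$ are Kähler and all $\beta_k>0$. He showed that $\rho$ is positive, is locally bounded on $X^\circ\ssm D$, and extends to $X$. Our first result removes both restrictions. The \emph{relative ample locus} $\Omega\subset X^\circ$ is the set of points $x$ such that, over some neighborhood of $p(x)$, the class $\alpha$ contains a Kähler current with analytic singularities which is smooth near $x$. It contains every fiber on which $\alpha$ is Kähler.

\begin{thmA}
Assume that $\alpha_y$ is big for all $y\in Y^\circ$. Then:
\begin{itemize}
\item $\rho$ extends to a closed positive current on $X$ in the class $\alpha$;
\item $\rho$ is locally bounded on $\Omega\ssm D$, and this set contains a dense Zariski open subset of $X$;
\item if $v$ is a smooth section of $T_X(-\log D)$ lifting a coordinate vector field of $Y^\circ$, and $A=\bar\pa v|_{X_y}$, then for almost every $y$
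$$\int_{X_y\cap\,\Omega\ssm D}\rho(v,\bar v)\,\om_y^n\le\int_{X_y}\big(\tr(A\bar A)+\gamma(v,\bar v)\big)\,\om_y^n.$$
\end{itemize}
\end{thmA}

The function integrated on the right is smooth and does not involve $\om_y$. Since big classes are allowed, the theorem applies after resolution to arbitrary families of log canonical pairs of general type, cf.\ \S\ref{remarks}.

Two questions are left open in \cite[\S7]{Gue}: whether $\rho$ has higher regularity in the base directions, and whether it is dominated near $D$ by a conic metric on the total space. We answer both, and allow cusps. In local coordinates on $X$ in which $D_k=(z_k=0)$, put
$$\om_\beta=\sum_{\beta_k>0}\frac{i\,dz_k\wedge d\bar z_k}{|z_k|^{2(1-\beta_k)}}+\sum_{\beta_k=0}\frac{i\,dz_k\wedge d\bar z_k}{|z_k|^2\log^2|z_k|^2}+\sum_{\text{other }j}i\,dz_j\wedge d\bar z_j.$$
Let $N_y\subset T_yY$ be the space of vectors having a holomorphic lift $v\in H^0(X_y,T_X(-\log D)|_{X_y})$ with $\gamma(v,\bar v)=0$. For $\gamma=0$ this is the kernel of the logarithmic Kodaira-Spencer map. For $\gamma$ Kähler it is zero.

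\begin{thmB}
Assume that $\alpha_y$ is Kähler for all $y$ in an open set $U\subset Y^\circ$. Then, on $p^{-1}(U)$:
\begin{itemize}
\item $\rho$ is smooth outside $D$, and real analytic there if $\gamma$ is real analytic;
\item $0\le\rho\le C\om_\beta$ near every point, including the points of $D$;
\item at every point of $X_y\ssm D$, the map $dp$ identifies the kernel of $\rho$ with $N_y$.
\end{itemize}
If all $\beta_k>0$, then $\rho$ is a conic Kähler metric near $X_y$, that is, $C^{-1}\om_\beta\le\rho\le C\om_\beta$ there, if and only if $N_y=0$.
\end{thmB}

The work following \cite{Sch,Pau,Gue} has mostly been concerned with positivity. Fu, Han and Zou \cite{FHZ} proved it for Kähler classes with cones and cusps, without transverse regularity. In big classes it is due to Cao, Guenancia and P\u aun \cite{CGP} for line bundle twists with zero Lelong numbers, and to Li, P\u aun, Wang and Zhou \cite{LPWZ} for $D=0$ and $\gamma$ Kähler. Liu and Wan \cite{LW} proved the invariance of adjoint volumes in the presence of a boundary. We claim no priority for the first item of Theorem A; we prove it because we need it with a boundary.

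The arguments of \cite{CGP,LPWZ} avoid differentiating in the base directions, and the lack of transverse estimates in the big case is pointed out in \cite[\S2]{LPWZ}. To our knowledge, the second item of Theorem A is new even when $D=0$ and $\gamma=0$. On a single fiber, smoothness on the ample locus is due to Trusiani \cite{Tru}. The closest predecessors of Theorem B concern conical Riemann surfaces \cite{ST} and the purely cuspidal case \cite{Nau}.

\medskip
\begin{center}\textbf{Outline of the proof.}\end{center}
\medskip

The main observation behind Theorem A is that the mass of $\om_y^n$ is constant. Differentiating it twice along an \emph{arbitrary} lift $v$ expresses the integral of $\rho(v,\bar v)$, plus a square, through quantities in which the metric enters only by its volume form. This is a variant of Berndtsson's curvature computations \cite{Ber}. It is linear in the volume form, so it needs no knowledge of the singularities of $\om_y$. For Theorem B, we transport the equation to a fixed fiber by flows tangent to $D$. The new terms contain only logarithmic derivatives of the unknown and their gradients, which the conic Schauder theory does control.

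\begin{enumerate}
\item[\emph{Step 1.}] Estimate the fiber metrics uniformly on $\Omega\ssm D$. In the Kähler case, invert the linearized equation in suitable Hölder spaces.
\item[\emph{Step 2.}] Prove positivity by a Schwarz lemma on the total space.
\item[\emph{Step 3.}] Prove the integral inequality, and turn it into a pointwise bound using Step 1.
\item[\emph{Step 4.}] In the Kähler case, apply the implicit function theorem and identify the kernel.
\end{enumerate}

\section{Preliminaries}

\subsection{Lifts and geodesic curvature}
We write $\ddc=i\pa\bar\pa$ and $\Delta_g=\tr_g\ddc$. A \emph{logarithmic field} is a smooth section of $T_X(-\log D)$, and a real logarithmic field is the real part of one. By a partition of unity, a coordinate field $\pa_t$ on $Y^\circ$ has logarithmic lifts. For a lift $v=\pa_t+\sum v^i\pa_i$ we put
$$q(v)=\tr(A\bar A)+\gamma(v,\bar v),\qquad \tr(A\bar A)=\sum_{i,j\le n}\pa_{\bar j}v^i\;\overline{\pa_{\bar i}v^j}.$$
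This is a smooth real function, independent of the fiber coordinates.

Where $\rho$ is smooth and positive on the fibers, each $\xi\in T_yY$ has a unique lift $v_\xi$ which is $\rho$-orthogonal to $X_y$. The geodesic curvature $c_\xi=\rho(v_\xi,\bar v_\xi)$ is the minimum of $\rho(v,\bar v)$ over all lifts of $\xi$. Outside $D$, the local computation of \cite{Sch} and \cite[(35)]{Pau} gives
\begin{equation}\label{sch}
(1-\Delta_{\om_y})c_\xi=|\bar\pa v_\xi|^2+\gamma(v_\xi,\bar v_\xi).
\end{equation}

\subsection{Big classes}
Products of currents are non-pluripolar products. We use from \cite{BEGZ} that they are closed, and that currents of full mass satisfy the comparison principle. We use from \cite{Bou} that the volume is continuous and is positive exactly on big classes. Also, a big class contains a Kähler current with analytic singularities which is smooth exactly outside the non-Kähler locus.

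Let $\mathfrak a$ be a big class on a compact Kähler $n$-fold. Mixed masses do not decrease when the currents become less singular, and they are log-concave \cite{DDL}. Hence every closed positive $T\in\mathfrak a$ satisfies
\begin{equation}\label{KT}
\mathfrak a\cdot\la T^{n-1}\ra\ge\vol(\mathfrak a)^{1/n}\Big(\int T^n\Big)^{1-1/n}.
\end{equation}
Tosatti \cite{Tos} proved that the volume is $C^1$ on the big cone, with differential $n\la\mathfrak a^{n-1}\ra$, and that
\begin{equation}\label{orth}
\mathfrak a\cdot\la\mathfrak a^{n-1}\ra=\vol(\mathfrak a).
\end{equation}
Consequently
\begin{equation}\label{orthE}
E\cdot\la\mathfrak a^{n-1}\ra=0\quad\text{for each prime divisor $E$ in the non-Kähler locus of }\mathfrak a.
\end{equation}
Indeed, for $\om$ Kähler and $\ep>0$ small, $E$ occurs in the negative part of $\mathfrak a-\ep\{\om\}$. The derivative of the volume in the direction $E$ therefore vanishes at that class, and we let $\ep\to0$.

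\subsection{Setting}
Fix a Kähler form $\om$ on $X$. Fix sections $s_k$ defining $D_k$, and smooth hermitian metrics of curvature $\theta_k$ such that $|s_k|\le1/2$. A smooth metric on $K_{X/Y}$ gives volume forms $dV_y$ on the smooth fibers. Let $\theta\in\alpha$ be the sum of its curvature and of $\sum(1-\beta_k)\theta_k+\gamma$. Then $\om_y=\theta|_{X_y}+\ddc\vp_y$, where $\vp_y$ is the solution of full mass of
\begin{equation}\label{MA}
(\theta|_{X_y}+\ddc\vp_y)^n=e^{\vp_y}\nu_y=:\mu_y,\qquad\nu_y=\frac{dV_y}{\prod|s_k|^{2(1-\beta_k)}}.
\end{equation}
If all $\beta_k>0$, it exists and has minimal singularities \cite{BEGZ}. For the general case see \cite{BG,Tru}, or Corollary \ref{fiber} below. We set $\vp|_{X_y}=\vp_y$ and $\rho=\theta+\ddc\vp$.

If $\alpha_y$ is Kähler, then $\om_y$ is smooth outside $D$ and is locally quasi-isometric to $\om_\beta|_{X_y}$. This is proved in \cite{GP}; see \cite[Theorem 2.2 and Remark 2.3]{FHZ} for the twisted statement. By \eqref{MA}, the function $\vp_y+\sum_{\beta_k=0}\log\log^2|s_k|^2$ is then bounded on $X_y$.

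\section{Estimates in the fiber directions}

\subsection{A Laplacian estimate in big classes}
We need a version of the estimate of \cite{Tru} which is uniform in families. We obtain it from Yau's computation, with the barrier arguments of Tsuji and P\u aun, by modifying the operator instead of the class.

Let $(M,\om)$ be a compact Kähler $n$-fold and $\theta$ a smooth closed real $(1,1)$-form. Scale $\om$ so that $-\om/2\le\theta\le\om$. Let $\psi=\psi_0+\sum(1-\beta_k)\log(|s_k|^2+\delta)$, with $\psi_0$ smooth and $\delta\in[0,1]$. A \emph{subsolution} is a $\theta$-psh function $u$ with $(\theta+\ddc u)^n\ge e^{u-\psi}\om^n$.

\begin{prop}\label{lap}
Let $Z\subsetneq M$ be an analytic set containing the poles of $\psi$. Let $\chi$ be a subsolution which is smooth outside $Z$, tends to $-\infty$ along $Z$, and satisfies $\theta+\ddc\chi\ge a\om$ for some $a>0$. Then there is a largest subsolution $\phi$. It is a smooth solution outside $Z$, and there
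$$\chi\le\phi\le C,\qquad\theta+\ddc\phi\le Ce^{-B\chi-\psi}\om.$$
The constants depend only on $n$, $r$, $a$, and bounds for $\|\psi_0\|_{C^2}$, the $\theta_k$ and the curvature of $\om$.
\end{prop}

\begin{proof}
Let $h_\ep$ be smooth and nondecreasing, with $h_\ep(\lambda)\ge\max(\lambda,\ep)$, and $h_\ep(\lambda)=\lambda$ for $\lambda\ge2\ep$. Define $f$ on $(-1,\infty)$ by
$$(1+\lambda)f'(\lambda)=1+1/h_\ep(\lambda),\qquad f=\log\ \text{ on }[2\ep,\infty).$$
It is increasing and concave, and tends to $-\infty$ at $-1$. Moreover $f\ge\log$ on $(0,\infty)$, we have $\lambda f'\le1$, and $(1+\lambda)f'$ is nonincreasing and at least $1$. Obtain $\psi_\ep$ from $\psi$ by replacing $\delta$ with $\delta+\ep$, and consider the equation
\begin{equation}\label{app}
\sum f(\lambda_i)=\phi_\ep-\psi_\ep,
\end{equation}
where $\lambda_1\ge\dots\ge\lambda_n>-1$ are the eigenvalues of $\theta+\ddc\phi_\ep$ with respect to $\om$. We first estimate its smooth solutions.

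At a maximum of $\phi_\ep$ the left side is nonpositive, so $\phi_\ep\le\sup\psi_\ep\le C$. Next, every subsolution $u$ is a viscosity subsolution of $(\theta+\ddc u)^n=e^{u-\psi_\ep}\om^n$. Indeed, the mixed Monge-Ampère inequality \cite[Proposition 1.11]{BEGZ} gives the corresponding linear inequalities for all constant coefficient Laplacians in a chart, and one mollifies these and uses Jensen's inequality. At a maximum of $u-\phi_\ep$ we thus have $\phi_\ep-\psi_\ep\ge\sum\log\lambda_i\ge u-\psi_\ep$. Hence
\begin{equation}\label{C0}
u\le\phi_\ep\le C\quad\text{for every subsolution }u.
\end{equation}

Put $\tilde g=\om+\theta+\ddc\phi_\ep$. At a given point, take normal coordinates for $\om$ which diagonalize $\tilde g$. Write $f_i'=f'(\lambda_i)$ and $L=\sum f_i'\pa_i\pa_{\bar i}$. Differentiating \eqref{app} twice gives
\begin{align*}
\sum_if_i'\nabla_1\nabla_{\bar1}\tilde g_{i\bar i}&=(\phi_\ep-\psi_\ep)_{1\bar1}-\sum_{i,j}\frac{f_i'-f_j'}{\lambda_i-\lambda_j}|\nabla_1\tilde g_{i\bar j}|^2\\
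&\ge(\phi_\ep-\psi_\ep)_{1\bar1}+\sum_i\frac{f_i'}{1+\lambda_1}|\nabla_i\tilde g_{1\bar1}|^2.
\end{align*}
The quotient means $f''$ when the eigenvalues agree. For the inequality we kept the terms with $j=1$, and used $d\tilde g=0$ and the monotonicity of $(1+\lambda)f'$. The function $S=\log(\tilde g_{1\bar1}/\om_{1\bar1})$ touches $\log(1+\lambda_1)$ from below. Commuting derivatives, we get
$$LS\ge\frac{(\phi_\ep-\psi_\ep)_{1\bar1}}{1+\lambda_1}-C\sum f_i'.$$
Since $\ddc\psi_\ep\ge-C\om$ and $f_1'\ge1/(1+\lambda_1)$, it follows that $L(S+\psi_\ep)\ge-C_0\sum f_i'$. We also have $L(\chi-\phi_\ep)\ge a\sum f_i'-n$.

Take $B=(C_0+1)/a$. The function $H=\log(1+\lambda_1)+\psi_\ep-B(\phi_\ep-\chi)$ attains its maximum outside $Z$, and there $\sum f_i'\le Bn$. For $2\ep<1/(Bn)$ this forces $\lambda_i\ge1/(Bn)$ for all $i$. Then \eqref{app} gives $\lambda_1\le Ce^{\phi_\ep-\psi_\ep}$ at that point. By \eqref{C0} we conclude that $H\le C$, so
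\begin{equation}\label{C2}
1+\lambda_1\le Ce^{-B\chi-\psi_\ep}.
\end{equation}

For fixed $\ep$, we solve \eqref{app} by the continuity method, deforming $\psi_\ep$ to the function for which $0$ is a solution. The operator $L-1$ is invertible, and the maximum principle bounds $\phi_\ep$. The last argument applies with $\chi=0$ and constants depending on $\ep$, because $L(-\phi_\ep)\ge\frac12\sum f_i'-n(1+1/\ep)$. So the $\lambda_i$ stay in a compact subset of $(-1,\infty)$, and the complex Evans-Krylov estimate \cite{TWWY} gives closedness.

On a compact subset of $M\ssm Z$, relations \eqref{app}--\eqref{C2} bound $f(\lambda_n)$ from below. For small $\ep$, equation \eqref{app} is therefore a uniformly elliptic Monge-Ampère equation there. A subsequence converges smoothly on $M\ssm Z$ to a solution $\phi$. It is bounded above, so it extends as a $\theta$-psh function, and it is the largest subsolution by \eqref{C0}.
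\end{proof}

Barriers are obtained as follows. Let $\theta+\ddc\chi_0$ be a Kähler current with analytic singularities, and let $D$ have simple normal crossings. For $b>0$ small and $C$ large,
\begin{equation}\label{barrier}
\chi=\chi_0+\sum_k\big(b\log|s_k|^2+|s_k|^{2b}\big)-C
\end{equation}
satisfies the hypotheses, since $(\theta+\ddc\chi)^n\ge c\prod|s_k|^{2b-2}\om^n$.

\begin{coro}\label{fiber}
If $\alpha_y$ is big, the largest subsolution of \eqref{MA} is its unique solution of full mass. The measures associated with the angles $\max(\beta_k,\ep)$ increase to $\mu_y$ as $\ep\downarrow0$. Locally on $\Omega\ssm D$, the function $\vp_y$ and all its fiber derivatives are bounded, and $\om_y\ge c\,\om|_{X_y}$, uniformly in $y$.
\end{coro}

\begin{proof}
The largest subsolution $\phi$ satisfies $\int e^\phi\nu_y\le\vol(\alpha_y)$, so any solution of full mass is equal to it. Let $\beta^\ep_k=\max(\beta_k,\ep)$, and let $\vp_y^\ep$ be the corresponding solution. Then $\vp_y^\ep+\sum(\beta_k^\ep-\beta_k)\log|s_k|^2$ is a subsolution of \eqref{MA}, so $\mu_y^\ep\le e^\phi\nu_y$. For the same reason $\mu^\ep_y$ increases as $\ep$ decreases. Its mass tends to $\vol(\alpha_y)$, which proves the first two assertions. For the last, restrict to the fibers the barrier \eqref{barrier} given by the definition of $\Omega$. Then apply Proposition \ref{lap} and interior estimates.
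\end{proof}

\subsection{Hölder spaces}\label{holder}
The rest of this section is needed only for Theorem B. Let $M$ be a fiber on which $\alpha$ is Kähler, and let $g=\theta|_M+\ddc\vp_0$ be its Kähler-Einstein metric.

We use quasi-coordinates as in \cite{Kob}. Start from finitely many coordinate polydiscs adapted to $D$. For each cusp variable substitute $z_k=\exp(\ell_k(w_k-2))$, where $\ell_k$ runs through the large powers of $5/4$. For the other variables put $z_k=w_k$. This gives local biholomorphisms $\iota$ from the unit polydisc $P$ to $M$, which we call \emph{charts} and which we may assume extend to $\frac32P$. Put $N_\iota=\prod\ell_k$.

With a suitable choice of polydiscs, each point outside the cusp components lies in the image of boundedly many charts. It has at most $CN_\iota$ preimages in each, and at least $cN_\iota$ preimages in $\frac12P$ for one of them. The metrics $\iota^*g$ are uniformly equivalent to the flat cone metric
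$$g_\beta=\sum|w_k|^{2\beta_k-2}i\,dw_k\wedge d\bar w_k,$$
where, inside a chart, we set $\beta_k=1$ for every variable which is not conic.

Put $e_k=|w_k|^{1-\beta_k}\pa_k$. Put $V_k=w_k\pa_k$ if $\beta_k<1$, and $V_k=\pa_k$ otherwise. Fix $a_0\in(0,1)$ with $a_0<1/\beta_k-1$ for all conic $k$, and let $0<a\le a_0$. A tensor is in $C^a(P)$ if its coefficients in the frame $(e_k,\bar e_k)$ are bounded and $a$-Hölder for $g_\beta$. Define
$$\|u\|_{2,a}=\|u\|_a+\|du\|_a+\|\ddc u\|_a+\sum_k\|d(V_ku)\|_a$$
for real $u$. The last sum is not part of the usual conic norm, and it is what we need in \S\ref{higher}.

Taking suprema over the charts defines Banach spaces $C^a(M)$ and $C^{2,a}(M)$. The functions $|w_k|^{\beta_k-1}w_k$ and $|w_k|^{1-\beta_k}$ are in $C^{a_0}$, and all $w$-derivatives of the $z_k$ are uniformly bounded. Hence smooth forms on $M$ lie in $C^a(M)$, and changes of chart preserve the norms up to uniform constants.

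We will use the following maximum principle. If $u$ is bounded and $C^2$ on $M\ssm D$, and $\lambda>0$, then
\begin{equation}\label{max}
\lambda\sup u\le\sup(\lambda-\Delta_g)u.
\end{equation}
To see this, consider a maximum of $u+\ep\sum\log|s_k|^2$ and let $\ep\to0$. Only the bound $g\ge c\,\om$ is used.

\subsection{Hölder continuity of the metric}
Without cusps, the next lemma goes back to \cite{GP}; see also \cite{Tia}. We need a local version, and follow a method from the theory of elliptic systems \cite{Caf}. In the variables $|w_k|^{\beta_k-1}w_k$, the operator $\Delta_g$ is uniformly elliptic in divergence form, and $D$ has zero capacity. So the local maximum principle and the weak Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} apply to bounded sub- and supersolutions given outside $D$.

\begin{lemm}\label{EK}
There is $a_1\in(0,a_0]$ such that $g\in C^{a_1}(M)$. If $k$ is conic and $j\ne k$, then $g(e_k,\bar e_j)$ vanishes on $(w_k=0)$.
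\end{lemm}

\begin{proof}
Work in a chart, where $\Lambda^{-1}g_\beta\le g\le\Lambda g_\beta$. Let $G$ be the matrix of $g$ in the multivalued flat coordinates $w_k^{\beta_k}/\beta_k$. Let $H$ denote a parallel form of $g_\beta$ with $\Lambda^{-1}g_\beta\le H\le\Lambda g_\beta$. The function
$$u_H=\tr(H^{-1}G)-\log\det(H^{-1}G)-n$$
is comparable to $|G-H|^2$. The form $\ddc\log\det G=g-\gamma$ is bounded. Differentiating $\log\det G$ twice and using $dg=0$, we get
\begin{equation}\label{sub}
\Delta_gu_H\ge c|\nabla G|^2-C.
\end{equation}
Let $Q_R(x)$ be the product of the discs of $g_\beta$-radius $R$ centered at the $x_k$. Set $o(x,R)=\min_H\sup_{Q_R(x)}u_H$, where $H$ is single-valued on $Q_R(x)\ssm D$. For conic $k$, let $d_k$ be the distance from $x_k$ to the vertex. Fix a large constant $K$.

Suppose first that each $d_k$ is either zero or at least $KR$. Then each factor of $Q_{4R}$ is Euclidean or centered at a vertex. Let $H$ realize $o(x,4R)$. Adding a multiple of the squared distance to $x$ to $u_H$ gives a function $u$ with $\Delta_gu\ge c|\nabla G|^2$. Test the supersolution $\sup_{Q_{4R}}u-u$ against a cutoff in $Q_{2R}$ whose Laplacian is $O(R^{-2})$. The weak Harnack inequality then yields
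$$R^{2-2n}\int_{Q_R}|\nabla G|^2\le C\big(\sup_{Q_{4R}}u-\sup_{Q_R}u\big)\le C\big(o(x,4R)-o(x,R/2)+R^2\big).$$
If $d_k=0$, the off-diagonal entries in the $k$-th row and column of $G$ have monodromy $e^{\pm2\pi i\beta_k}\ne1$. So they satisfy a Poincaré inequality on circles, with no mean subtracted. Replace these entries by zero, and the others by their means over $Q_R$. We obtain an admissible $H'$ with $\int_{Q_R}|G-H'|^2\le CR^2\int_{Q_R}|\nabla G|^2$. The local maximum principle for $u_{H'}$ now gives
$$o(x,R/2)\le C\big(o(x,4R)-o(x,R/2)+R^2\big).$$
Thus $o(x,R/2)\le\vartheta\,o(x,4R)+R^2$ with $\vartheta<1$, and iteration gives decay like a power of $R$.

For general $x$, discard the radii in the intervals $[d_k/K,Kd_k]$. Each costs only a bounded factor. On each remaining interval, move to the vertex the coordinates with $d_k<R/K$. The resulting boxes are comparable to $Q_R(x)$ and are of the type just treated. Hence $o(x,R)\le CR^{2a_1}$ for all $x$ and $R$.

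Taking $R=2d_k$ shows that the off-diagonal entries in row $k$ are $O(d_k^{a_1})$. Passing to the frame $(e_k)$ multiplies them by phases, and the $k$-th phase varies by $O(R/d_k)$ on $Q_R(x)$ when $R\le d_k/K$. Both assertions follow.
\end{proof}

\subsection{The linearized operator}
Fix $0<a<a_1$. Apart from the terms $d(V_ku)$, the next lemma is the Schauder estimate of \cite{Don,GS,dBE}. Let $P_s$ be the heat semigroup of $\Delta=\Delta_{g_\beta}$ on $\C^n$, and let $R_\lambda=\int_0^\infty e^{-\lambda s}P_s\,ds$ be its resolvent.

\begin{lemm}\label{flat}
For $\lambda\ge1$, with the norms on the left taken over a fixed bounded set,
$$\|R_\lambda f\|_{2,a}\le C\|f\|_a,\qquad\|R_\lambda f\|_a+\|dR_\lambda f\|_a\le C\lambda^{-(1-a_0)/2}\|f\|_\infty.$$
\end{lemm}

\begin{proof}
Consider first one conic factor, and let $\varrho$ be the distance to the vertex. If $u$ and $\Delta u$ are bounded, then $u_{w\bar w}=O(|w|^{2\beta-2})$ across the origin. Convolution with $\log|w|$ gives
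$$u-u(0)=O\big(|w|^{\min(1,2\beta)}\big|\log|w|\big|\big)=O(\varrho^{1+a_0}).$$
Interior estimates on discs of radius comparable to $\varrho$ give $|\nabla^ju|\le C\varrho^{1+a_0-j}$ for $\varrho\le1$. This holds for $j=1$, and for $j\le3$ if $\Delta^2u$ is also bounded. For $\varrho\ge1$ these derivatives are bounded.

The cone is bi-Lipschitz to the plane, so its heat kernel and the time derivatives of the kernel have Gaussian bounds. The preceding estimates therefore apply to $u=P_1f$ with $f$ bounded. Assign order $j=0$ to the identity, order $j=1$ to $e,\bar e,V$, and order $j=2$ to $\Delta,eV,\bar eV$. For such an operator $T$ and $s\le1$, scaling gives, on bounded sets,
\begin{equation}\label{heat}
|TP_sf|\le Cs^{-j/2}\|f\|_\infty,\qquad[TP_sf]_{a_0}\le Cs^{-(j+a_0)/2}\|f\|_\infty.
\end{equation}
Here $V$ is scale invariant, and its growth contributes a factor $1+\varrho/\sqrt s\le C/\sqrt s$. The heat kernel of $\C^n$ is the product of those of the factors. So \eqref{heat} holds, with $j\le2$, for every operator $T$ occurring in $\|\cdot\|_{2,a}$. For $s\ge1$ we write $P_s=P_1P_{s-1}$. Integrating in $s$ proves the second estimate.

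If $f\in C^a$, then $\|P_sf-f\|_\infty\le Cs^{a/2}\|f\|_a$. Write $P_s-P_{2s}=P_{s/2}(P_{s/2}-P_{3s/2})$, and sum over the dyadic multiples of $s$ up to $1$. This improves \eqref{heat} to
$$|TP_sf|\le Cs^{a/2-1}\|f\|_a,\qquad[TP_sf]_{a_0}\le Cs^{(a-a_0)/2-1}\|f\|_a.$$
For two points at distance $\delta$, integrate the first bound over $s<\delta^2$ and the second over $s>\delta^2$. This proves the first estimate.
\end{proof}

\begin{prop}\label{iso}
The forms $d\vp_0$ and $d(V_k\vp_0)$ are bounded in $C^a$, uniformly over the charts. The operator $1-\Delta_g:C^{2,a}(M)\to C^a(M)$ is an isomorphism.
\end{prop}

\begin{proof}
In a chart, $u=\iota^*\vp_0+2\log N_\iota$ is uniformly bounded, and $\ddc u\in C^{a_1}$ by Lemma \ref{EK}. The one-variable estimate above, applied on slices, bounds $du$. So for a cutoff $\eta$ we have $\eta u=R_1(1-\Delta)(\eta u)$. The second estimate of Lemma \ref{flat} gives $du\in C^a$. The first estimate, with a smaller cutoff, then gives $u\in C^{2,a}$.

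We now construct a right inverse of $\lambda-\Delta_g$ for large $\lambda$. Near a point $x$ of a chart, regard as conic only the conic variables which vanish at $x$. By Lemma \ref{EK}, after a linear change of coordinates preserving their hyperplanes, $g$ agrees at $x$ with the flat cone metric. Cut off the coefficients of $\Delta_g-\Delta$ outside a ball of radius $R$ about $x$. The resulting operator $T:C^{2,a}\to C^a$ has norm $O(R^{a_1-a})$. For small $R$, the operator $R_\lambda(1-TR_\lambda)^{-1}$ thus inverts $\lambda-\Delta_g$ on that ball, and it satisfies both estimates of Lemma \ref{flat} with $\|f\|_a$ on the right.

Patch these inverses by a fixed finite partition of unity. For $f$ supported in $\frac34P$, we obtain $G_\iota f\in C^{2,a}$, compactly supported in $P$, with $(\lambda-\Delta_g)G_\iota f=f+K_\iota f$. The error consists of first order commutators, so $\|K_\iota\|\to0$ as $\lambda\to\infty$. The construction is stable under small $C^a$ perturbations of the metric. The metrics $\iota^*g$ have compact closure in $C^a$, and the conclusions of Lemma \ref{EK} hold on this closure. Hence all the estimates are uniform in $\iota$.

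Let $\zeta\ge0$ be a cutoff supported in $\frac34P$ and equal to $1$ on $\frac12P$. Write $\iota_*$ for summation over preimages. The function $S=\sum N_\iota^{-1}\iota_*\zeta$ lies in $C^a(M)$ and is bounded below by a positive constant. So the functions $\eta_\iota=\zeta/(N_\iota\,\iota^*S)$ satisfy $\|\eta_\iota\|_a\le C/N_\iota$ and $\sum\iota_*\eta_\iota=1$. The operator $f\mapsto\sum\iota_*G_\iota(\eta_\iota\iota^*f)$ is then bounded from $C^a(M)$ to $C^{2,a}(M)$. It is a right inverse of $\lambda-\Delta_g$ up to an error whose norm tends to zero. Thus $\lambda-\Delta_g$ is onto for some large $\lambda$, and it is injective by \eqref{max}.

Finally, \eqref{max} and the inequality $\|u\|_a\le\ep\|du\|_\infty+C_\ep\|u\|_\infty$ give $\|u\|_{2,a}\le C\|(\lambda'-\Delta_g)u\|_a$ for all $\lambda'\in[1,\lambda]$. The method of continuity concludes the proof.
\end{proof}

\section{Positivity of the variation}

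We approximate $\rho$ by twisted Kähler-Einstein metrics on $X$, and apply the Chern-Lu inequality to $p$. As in \cite{LPWZ}, orthogonality is what disposes of the non-Kähler locus. Let $m=\dim Y$ and $d=n+m$. Kähler forms on $Y$ are identified with their pull-backs.

\begin{prop}\label{pos}
Suppose that the set of $y\in Y^\circ$ for which $\alpha_y$ is big is not negligible. Then $\alpha+\{\om_Y\}$ is big for some Kähler form $\om_Y$ on $Y$. Moreover there are a $\theta$-psh function $\Phi$ on $X$ and a constant $\mathcal V>0$ such that $\vol(\alpha_y)=\mathcal V$ and $\Phi|_{X_y}=\vp_y$ for almost every $y$.
\end{prop}

\begin{proof}
After blowing up over $Y\ssm Y^\circ$ and taking the strict transform, we may assume that $D$ has simple normal crossings. The conclusions descend, because big classes push forward to big classes and psh functions extend in codimension two.

Fix $y_0\in Y$ and a Kähler form $\om_Y$ which is flat near $y_0$. Let $\kappa\ge0$ be a smooth function on $Y$ which vanishes near $y_0$ and dominates a large dimensional multiple of the norm of the curvature of $\om_Y$. Put $N_0=1+\sup\kappa$. In parts $a$--$c$ we assume that all $\beta_k>0$, and that $\alpha_N=\alpha+N\{\om_Y\}$ is big for large $N$. Let $g=\theta+N\om_Y+\ddc\Phi_N$ be the solution with minimal singularities of
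\begin{equation}\label{total}
g^d=\tbinom dmN^me^{\Phi_N}\,\nu\wedge\om_Y^m.
\end{equation}
Note that $dV\wedge\om_Y^m$ is a smooth volume form on $X$.

\smallskip
\noindent\emph{a. The Schwarz lemma.} We claim that, for large $N$,
\begin{equation}\label{schwarz}
g\ge(N-\kappa-C_1/N)\,\om_Y,
\end{equation}
where $C_1$ depends only on $\om_Y$ and $\kappa$.

Replace $|s_k|^2$ by $|s_k|^2+\delta$ in \eqref{total}, and call the solution $g_\delta$. By Proposition \ref{lap} it is a Kähler metric outside the non-Kähler locus $Z$ of $\alpha_N$. There,
$$\Ric g_\delta\ge-g_\delta+N\om_Y+\Ric\om_Y-C\sigma_\delta\,\om,\qquad\sigma_\delta=\sum_k\frac\delta{|s_k|^2+\delta}.$$
Let $\Lambda$ be the largest eigenvalue of $\om_Y$ with respect to $g_\delta$. At a point $x$ where $\Lambda>0$, choose a local holomorphic $1$-form $\tau$ on $Y$, with $\nabla\tau=0$ at $p(x)$, such that $|p^*\tau|^2_{g_\delta}/|\tau|^2_{\om_Y}$ touches $\Lambda$ from below at $x$. The unit vector $e$ dual to $p^*\tau$ satisfies $\om_Y(e,\bar e)=\Lambda$. Bochner's formula gives $\Delta\log|p^*\tau|^2\ge\Ric(e,\bar e)$, where $\Delta=\Delta_{g_\delta}$. So, in the barrier sense,
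$$\Delta\log\Lambda\ge-1+(N-\kappa)\Lambda-C\sigma_\delta\tr_{g_\delta}\om.$$
Choose $C_1$ so that $\Delta\log(N-\kappa-C_1/N)\ge-C_1\Lambda/N$ for large $N$, and put $w=\log\big((N-\kappa-C_1/N)\Lambda\big)$. Then
\begin{equation}\label{wplus}
\Delta w_+\ge(e^w-1)_+-C\sigma_\delta\tr_{g_\delta}\om
\end{equation}
on $X\ssm Z$, in the barrier sense and hence in the sense of distributions.

Take a modification $\pi$, isomorphic over $X\ssm Z$, such that $E=\pi^{-1}(Z)$ is a divisor. Put $\ell=-\log|s_E|^2\ge1$. Proposition \ref{lap} and the equation give $w_+\le C_\delta\ell$. The form $\ddc\ell$ extends smoothly across $E$ and represents its class. Also, $E$ lies in the non-Kähler locus of $\pi^*\alpha_N$. So $\Delta\ell$ is integrable, and $\int\Delta\ell\,g_\delta^d=0$ by \eqref{orthE}.

Let $\zeta$ be any nonincreasing cutoff on $[0,\infty)$ equal to $1$ near $0$. Then
$$-\frac1R\int\zeta'(\ell/R)|\pa\ell|^2g_\delta^d=\int\zeta(\ell/R)\Delta\ell\,g_\delta^d\longrightarrow0\qquad(R\to\infty).$$
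Hence $\int_{R<\ell<2R}|\pa\ell|^2g_\delta^d=o(R)$. Now take $\zeta$ with $\zeta'$ supported in $[1,2]$. It follows that $\int w_+|\Delta\zeta(\ell/R)|\,g_\delta^d\to0$. Testing \eqref{wplus} against $\zeta(\ell/R)$, we obtain
\begin{equation}\label{interr}
\int(e^w-1)_+\,g_\delta^d\le C\int\sigma_\delta\,\om\wedge g_\delta^{d-1}.
\end{equation}

By Proposition \ref{lap} with the barrier \eqref{barrier}, $g_\delta\to g$ smoothly outside $Z\cup D$. Indeed, any limit of the potentials is a solution which dominates the largest subsolution $\Phi_N$. All these currents have minimal singularities, so $\int\om\wedge g_\delta^{d-1}=\int\om\wedge g^{d-1}$. No mass therefore escapes to $Z\cup D$, and the right side of \eqref{interr} tends to zero. This proves \eqref{schwarz}.

\smallskip
\noindent\emph{b. The mass on the fibers.} Put $\theta'=\theta+N_0\om_Y$. By \eqref{schwarz}, each $\Phi_N$ is $\theta'$-psh. As $\Phi_N$ has minimal singularities in $\alpha_N$, the $\Phi_N$ differ from each other by bounded functions. Fix one of them, say $\Phi_{N_1}$, and put $T=\theta'+\ddc\Phi_{N_1}$. Then $T+s\om_Y$ has minimal singularities for all large $s$, and \eqref{orth} reads
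$$\int(\theta'-T)\wedge(T+s\om_Y)^{d-1}=0.$$
The coefficient of $s^m$ gives
$$\int_Y\Big(\alpha_y\cdot\la T_y^{n-1}\ra-\int_{X_y}T_y^n\Big)\om_Y^m=0.$$
For general $y$ we have $0<\int T_y^n\le\vol(\alpha_y)$. So \eqref{KT} forces $\int T_y^n=\vol(\alpha_y)$ almost everywhere. Thus $\Phi_N|_{X_y}$ has full mass for almost every $y$. The current $p_*\la T^n\ra$ is closed and of degree zero, so this mass is a constant $\mathcal V$. We also obtain
\begin{equation}\label{vols}
\vol(\alpha_N)\sim\tbinom dmN^m\mathcal V\int_Y\om_Y^m,\qquad\vol(\alpha_{N_0+1})\ge\mathcal V\int_Y\om_Y^m.
\end{equation}

\smallskip
\noindent\emph{c. The limit.} By \eqref{schwarz}, $g^d\ge\binom dm(N-N_0)^mg^n\wedge\om_Y^m$. Hence $(g|_{X_y})^n\le e^{\Phi_N+\ep_N}\nu_y$, with $\ep_N\to0$. The comparison principle gives $\Phi_N+\ep_N\ge\vp_y$ on almost every fiber. By \eqref{total} and \eqref{vols},
$$\int_Y\Big(\int_{X_y}(e^{\Phi_N+\ep_N}-e^{\vp_y})\,\nu_y\Big)\om_Y^m\longrightarrow0,$$
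and the integrand is nonnegative. By compactness, a subsequence of the $\theta'$-psh functions $\Phi_N$ converges to a quasi-psh function $\Phi$ which equals $\vp_y$ on almost every fiber. By \eqref{schwarz}, $\theta+\ddc\Phi\ge-\kappa\om_Y$. Now $\Phi$ does not depend on $y_0$, and $\kappa$ vanishes near $y_0$. So $\Phi$ is $\theta$-psh.

\smallskip
\noindent\emph{d. Removing the assumptions.} Keep $\beta_k>0$. Let $s_0$ be the infimum of the $s\ge0$ such that $\alpha_N+s\{\om\}$ is big for some $N$. Apply the above to $\gamma+s_j\om$, where $s_j\downarrow s_0$. By hypothesis we can choose $y$ with $\alpha_y$ big, outside the countably many null sets which arise. As $N_0$ does not depend on $j$, \eqref{vols} gives
$$\vol(\alpha_{N_0+1}+s_j\{\om\})\ge\vol(\alpha_y)\int_Y\om_Y^m>0.$$
So $\alpha_{N_0+1}+s_0\{\om\}$ is big. Since bigness is open, $s_0=0$.

If some $\beta_k$ vanish, the hypothesis still holds for the angles $\beta_k^\ep=\max(\beta_k,\ep)$, with $\ep=1/j$ small. The functions $\Phi^\ep+\sum(\beta_k^\ep-\beta_k)\log|s_k|^2$ are $\theta$-psh. They increase by Corollary \ref{fiber}, and they are bounded above because the integrals of their exponentials are bounded. Their regularized limit is the required $\Phi$, and the volumes converge.
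\end{proof}

This proves the first item of Theorem A, with $\rho=\theta+\ddc\Phi$. It also shows that $\Omega$ contains a dense Zariski open set, namely the intersection of $X^\circ$ with the ample locus of $\alpha+\{\om_Y\}$.

\section{First and second order estimates in the transverse direction}

We work over a coordinate ball $B\Subset Y^\circ$, with Lebesgue measure $d\lambda$. Let $v=\pa_t+\sum v^i\pa_i$ be a logarithmic lift of a coordinate field. In a product chart disjoint from $D$, let $e^w$ be the density of $\mu_y$. If $\ddc h=\gamma$, then $u=w+h$ is almost everywhere equal to a psh potential of $\rho$, and we use this representative. Put $\operatorname{div}v=v(w)+\sum\pa_iv^i$.

\subsection{Integral bound}

\begin{prop}\label{integral}
There is a positive measure $Q$ on $p^{-1}(B)\ssm D$ such that
$$p_*Q=\Big(\int_{X_y}q(v)\,\mu_y\Big)d\lambda(y).$$
On a product chart where $w\ge-C$, one has $Q\ge e^{-C}\big(\rho(v,\bar v)+|\operatorname{div}v|^2\big)$. Where $\rho$ is locally bounded, $Q=\big(\rho(v,\bar v)+|\operatorname{div}v|^2\big)\mu_y\,d\lambda$.
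\end{prop}

\begin{proof}
The contraction of $\bar\pa v$ with $\bar v$ is a vertical logarithmic field $W=\sum\bar v(v^i)\pa_i$. Define a distribution outside $D$ by
\begin{equation}\label{Q}
\la Q,\zeta\ra=\int\big(v\bar v\zeta+W\zeta+q(v)\zeta\big)\,\mu_y\,d\lambda.
\end{equation}
In a chart, put $\mathcal Lf=\pa_tf+\sum\pa_i(v^if)$. Then
$$Q=\bar{\mathcal L}\mathcal Le^w-\sum\pa_i(W^ie^w)+q(v)e^w.$$
Suppose for a moment that $w$ is smooth. Then $\mathcal Le^w=(\operatorname{div}v)e^w$, and
\begin{align*}
e^{-w}\bar{\mathcal L}\mathcal Le^w&=|\operatorname{div}v|^2+\ddc w(v,\bar v)+W(w)+\sum\bar v(\pa_iv^i),\\
e^{-w}\sum\pa_i(W^ie^w)&=W(w)+\sum\bar v(\pa_iv^i)+\tr(A\bar A).
\end{align*}
Therefore $Q=\big(\ddc u(v,\bar v)+|\operatorname{div}v|^2\big)e^w$.

In general, apply this formula to the mollifications of $u$. They are psh and their exponentials converge in $L^1_{\rm loc}$, so $Q\ge0$. Where $u$ is bounded they converge in $W^{1,2}_{\rm loc}$, and the two local assertions follow.

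In \eqref{Q}, take $\zeta=\eta(y)\,\zeta_0\big(R^{-1}\sum\log|s_k|^2\big)$. Here $\eta\ge0$ is a test function on $B$, and $\zeta_0$ is an even cutoff, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. A logarithmic field applied to $\log|s_k|^2$ gives a smooth function. So all terms containing derivatives of $\zeta_0$ are $O(1/R)$. Letting $R\to\infty$, we get
$$\la p_*Q,\eta\ra=\int_B\eta_{t\bar t}\,\mathcal V\,d\lambda+\int_B\eta\Big(\int_{X_y}q(v)\mu_y\Big)d\lambda.$$
The first integral vanishes because $\mathcal V$ is constant.
\end{proof}

\subsection{$L^\infty$ bounds}

\begin{proof}[End of the proof of Theorem A]
Take a product chart $P\times B\Subset\Omega\ssm D$. We shrink $P$ a finite number of times below. By Corollary \ref{fiber}, for almost every $y$ the function $u_y=u(\cdot,y)$ has uniform $C^k$ bounds for all $k$, has uniformly positive complex Hessian, and solves
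\begin{equation}\label{loc}
\log\det(u_y)_{i\bar j}=u_y-h_y.
\end{equation}
The vertical part of $v$ is bounded, and so is $\rho$ on vertical vectors. Since $\rho\ge0$, we get $u_{t\bar t}\le2\rho(v,\bar v)+C$. Likewise $|\pa_tu|\le|\operatorname{div}v|+C$. Proposition \ref{integral} now gives, for each coordinate $t$ and in the sense of measures on $B$,
\begin{equation}\label{L1L2}
\int_P\big(u_{t\bar t}+|\pa_tu|^2\big)\le C.
\end{equation}

In particular $\|u_y-u_{y'}\|_{L^2(P)}\le C|y-y'|$ outside a null set. By \eqref{loc}, this difference solves a linear elliptic equation with uniformly smooth coefficients, whose right side is $O(|y-y'|)$ in every $C^k$. Hence
\begin{equation}\label{lip}
\|u_y-u_{y'}\|_{C^k(P)}\le C_k|y-y'|.
\end{equation}
So $u$ agrees almost everywhere with a continuous function. Being psh, it is that function, and \eqref{loc} and \eqref{lip} hold for all $y,y'$.

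Let $f_R$ be $R^{-2}$ times the mean of $u_{y'}-u_y$ over the circle of radius $R$ about $y$ in the direction $t$. Then $f_R\ge0$, and $\int_Pf_R\le C$ by \eqref{L1L2}. Expanding \eqref{loc} and using \eqref{lip}, we find
$$(\Delta_{\om_y}-1)(u_{y'}-u_y)=h_y-h_{y'}+O(R^2)\quad\text{in every }C^k.$$
The mean of $h_y-h_{y'}$ is also $O(R^2)$. So $(\Delta_{\om_y}-1)f_R$ is bounded in every $C^k$. Together with the $L^1$ bound, interior estimates give $\|f_R\|_{C^k(P)}\le C_k$.

Letting $R\to0$ bounds $u_{t\bar t}$. All diagonal coefficients of the positive current $\rho$ are now bounded, so $\rho$ is bounded. The third item of the theorem then follows from Proposition \ref{integral}.
\end{proof}

\section{Higher order estimates in the transverse direction}\label{higher}

We now prove Theorem B. Fix a point $0\in U$, and use the notation $M=X_0$, $g$, $\vp_0$ of \S\ref{holder}.

\subsection{Smoothness of the variation}
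Take finitely many real logarithmic fields near $M$, each of which projects to a vector field on the base. Composing their flows, for small times $s=(s_1,\dots,s_N)$, gives diffeomorphisms $F_s:M\to X_{y(s)}$ which preserve $D$.

\begin{prop}\label{ift}
The map $s\mapsto u_s=F_s^*\vp-\vp_0$ is smooth near $0$, with values in $C^{2,a}(M)$.
\end{prop}

\begin{proof}
Let $z_k$ be a local equation of $D_k$ on $X$. The derivative of $z_k$ along a real logarithmic field is $z_k$ times a smooth function. Integrating along the flows gives $F_s^*z_k=z_ke^{h_k}$, with $h_k$ smooth in $(x,s)$. Hence $F_s^*\nu_{y(s)}=e^{b_s}\nu_0$, with $b_s$ smooth in $(x,s)$ up to $D$.

Let $J_s$ be the complex structure of $X_{y(s)}$, pulled back to $M$. The form $dz_k/z_k+dh_k$ has type $(1,0)$ for $J_s$, so $(J_s-J_0)(dz_k/z_k)$ is a \emph{smooth} form. Expand $du$ in the logarithmic coframe. The operator $d^c_s$ of $J_s$ is then locally given by
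\begin{equation}\label{dc}
d^c_su=d^cu+\sum_V(Vu)\,\sigma_V(s).
\end{equation}
Here $V$ runs through a holomorphic frame of $T_M(-\log D)$ and its conjugate. The $\sigma_V(s)$ are smooth $1$-forms which depend smoothly on $s$ and vanish at $s=0$. Therefore
$$dd_s^cu=\ddc u+\sum_V\big(d(Vu)\wedge\sigma_V+(Vu)\,d\sigma_V\big).$$
In a chart, $V$ is a combination of the $V_k$ or their conjugates, with uniformly smooth coefficients. So $dd^c_s$ is a smooth family of bounded operators from $C^{2,a}(M)$ to $2$-forms of class $C^a$. By Proposition \ref{iso}, $dd_s^c\vp_0$ is also a smooth family in $C^a$.

It follows that
$$(s,u)\longmapsto\log\frac{\big(F_s^*\theta+dd_s^c(\vp_0+u)\big)^n}{g^n}-u-b_s$$
is a smooth map from a neighborhood of $0$ in $\R^N\times C^{2,a}(M)$ to $C^a(M)$. It vanishes at the origin. Its differential in $u$ there is $\Delta_g-1$, which is invertible by Proposition \ref{iso}. The implicit function theorem gives a smooth family of zeros $u_s$.

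The form $F_s^*\theta+dd^c_s(\vp_0+u_s)$ and the structure $J_s$ are close to $g$ and $J_0$, uniformly in the norm of $g$. So $(\vp_0+u_s)\circ F_s^{-1}$ solves \eqref{MA} on $X_{y(s)}\ssm D$, and defines a metric quasi-isometric to the model. Its difference $f$ with $\vp_{y(s)}$ is bounded. By concavity of $\log\det$, it satisfies $\Delta_{\om_{y(s)}}f\ge f$, so $f\le0$ by \eqref{max}. Exchanging the two solutions gives $f=0$.
\end{proof}

Given $x\in M\ssm D$, choose fields which span the real tangent space of $X$ at $x$. Then $s\mapsto F_s(x)$ is a submersion, and $\vp(F_s(x))=\vp_0(x)+u_s(x)$ is smooth in $s$. So $\vp$ is smooth near $x$.

Suppose that $\gamma$ is real analytic. By the theorems of Grauert and Cartan, the reference hermitian metrics and the vector fields can be chosen real analytic; this does not change $\rho$. As $M$ is compact, the map in the proof above is then analytic, and so is $s\mapsto u_s$. Hence $\vp$ is real analytic near $x$. This is the classical parameter trick of Masuda and Angenent, and it completes the first item of Theorem B.

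\subsection{The bound near the divisor}
Now take $2m$ fields lifting the real coordinate fields, so that $y(s)=s$. Then $F(x,s)=F_s(x)$ is a diffeomorphism $M\times B\to p^{-1}(B)$. Since $F^*z_k=z_ke^{h_k}$, the pull-back of the metric $\om_\beta$ is quasi-isometric to the product of $g$ and the Euclidean metric.

The pulled-back complex structure and the product structure agree on forms coming from $B$. So the proof of \eqref{dc} applies on $M\times B$. For $f=F^*\vp=\vp_0+u_s$ it gives
$$F^*\rho=F^*\theta+\ddc f+\sum_Vd\big((Vf)\,\sigma_V\big),$$
where $\ddc$ refers to the product structure, the $V$ are as before, and the $\sigma_V$ are smooth forms on the product. Propositions \ref{iso} and \ref{ift} control every term, and we obtain the following statement.

\begin{coro}\label{coef}
In the frame formed by the $e_k$, the $\bar e_k$ and the $\pa/\pa s_j$, the coefficients of $F^*\rho$ are smooth functions of $s$ with values in $C^a$, uniformly over the charts. In particular $\rho\le C\om_\beta$, and the lifts $v_\xi$ and the functions $c_\xi$ are bounded.
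\end{coro}

By \eqref{sch} and \eqref{max}, $c_\xi\ge0$. This proves the second item.

\subsection{The kernel}
By \eqref{sch} and the strong maximum principle, $c_\xi$ is either positive on $M\ssm D$ or identically zero.

If $c_\xi\equiv0$, then \eqref{sch} shows that $v_\xi$ is holomorphic and that $\gamma(v_\xi,\bar v_\xi)=0$. As $v_\xi$ is bounded for $\om_\beta$, it extends across $D$, and its component normal to $D_k$ vanishes on $D_k$. So $\xi\in N_0$.

Conversely, let $\xi\in N_0$ be nonzero, and extend its holomorphic lift to a logarithmic lift $v$ of a coordinate field. By Proposition \ref{ift} and Corollary \ref{coef}, both sides of the integral inequality given by Proposition \ref{integral} are continuous in $y$. So the inequality holds at $y=0$. There $q(v)=0$, hence $\rho(v,\bar v)=0$ and $c_\xi\equiv0$. This proves the third item.

Finally, assume that all $\beta_k>0$ and $N_0=0$. The weak Harnack inequality in finitely many charts gives $\inf_{M\ssm D}c_\xi>0$ for each $\xi\ne0$. Since $c_\xi$ is a hermitian form in $\xi$ with bounded coefficients, we get $c_\xi\ge c|\xi|^2$. The horizontal lifts are bounded, so $\rho\ge c\,\om_\beta$ at the points of $M\ssm D$. By Corollary \ref{coef}, this persists on nearby fibers. The converse follows from the third item, and Theorem B is proved.\qed

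\section{Some remarks}\label{remarks}

\subsection{Singular pairs}
Consider a fibration of a normal compact Kähler pair whose general fiber is log canonical, with big log canonical class. Pass to a log resolution, and keep the horizontal components of the crepant boundary which have positive coefficient. On the general fiber this adds an effective exceptional divisor to the log canonical class. It does not change the Kähler-Einstein metric outside that divisor. Theorem A thus shows that the relative Kähler-Einstein current of such a family is locally bounded on a dense Zariski open set. There, its potentials are $C^{1,a}$ for all $a<1$.

\subsection{What remains open}
One cannot replace $\Omega$ by $X^\circ$ in Theorem A, even for a product family. On a minimal surface of general type with an isolated $(-2)$-curve, the Kähler-Einstein metric is the pull-back of an orbifold metric, and it is unbounded along the curve.

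We have not proved that $\rho$ is smooth on a Zariski open set when the classes $\alpha_y$ are merely big. The proof of Theorem B needs a model for the singularities of $\om_y$, and Proposition \ref{integral} reaches only the mixed derivatives of second order.

\begin{thebibliography}{TWWY}
\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Ampère equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem[Ber]{Ber} B. Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011).
\bibitem[BG]{BG} R. Berman, H. Guenancia, \emph{Kähler-Einstein metrics on stable varieties and log canonical pairs}, Geom. Funct. Anal. 24 (2014).
\bibitem[Bou]{Bou} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002); \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. Éc. Norm. Supér. 37 (2004).
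\bibitem[Caf]{Caf} L. Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. 35 (1982).
\bibitem[CGP]{CGP} J. Cao, H. Guenancia, M. P\u aun, \emph{Variation of singular Kähler-Einstein metrics: positive Kodaira dimension}, arXiv:1710.01825.
\bibitem[dBE]{dBE} M. de Borbon, G. Edwards, \emph{Schauder estimates on products of cones}, Comment. Math. Helv. 96 (2021).
\bibitem[DDL]{DDL} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Ampère equations with prescribed singularity}, Anal. PDE 11 (2018); \emph{Log-concavity of volume and complex Monge-Ampère equations with prescribed singularity}, Math. Ann. 379 (2021).
\bibitem[Don]{Don} S. Donaldson, \emph{Kähler metrics with cone singularities along a divisor}, in Essays in mathematics and its applications, Springer, 2012.
\bibitem[FHZ]{FHZ} X. Fu, J. Han, Y. Zou, \emph{Variation of Kähler-Einstein metrics with mixed singularities}, arXiv:2508.02212.
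\bibitem[GP]{GP} H. Guenancia, M. P\u aun, \emph{Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors}, J. Differential Geom. 103 (2016).
\bibitem[GS]{GS} B. Guo, J. Song, \emph{Schauder estimates for equations with cone metrics, II}, Anal. PDE 17 (2024).
\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem[Gue]{Gue} H. Guenancia, \emph{Families of conic Kähler-Einstein metrics}, arXiv:1605.04348.
\bibitem[Kob]{Kob} R. Kobayashi, \emph{Kähler-Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).
\bibitem[LPWZ]{LPWZ} Y. Li, M. P\u aun, Z. Wang, X. Zhou, \emph{Psh variation of singular Kähler-Einstein metrics and invariance of plurigenera for smooth Kähler families}, arXiv:2610.07826.
\bibitem[LW]{LW} K. Liu, X. Wan, \emph{Invariance of logarithmic plurigenera and adjoint volumes in Kähler families}, arXiv:2610.26519.
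\bibitem[Nau]{Nau} P. Naumann, \emph{Positivity of direct images with a Poincaré type twist}, Forum Math. Sigma 10 (2022).
\bibitem[Pau]{Pau} M. P\u aun, \emph{Relative adjoint transcendental classes and Albanese map of compact Kähler manifolds with nef Ricci curvature}, Adv. Stud. Pure Math. 74 (2017).
\bibitem[Sch]{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).
\bibitem[ST]{ST} G. Schumacher, S. Trapani, \emph{Weil-Petersson geometry for families of hyperbolic conical Riemann surfaces}, Michigan Math. J. 60 (2011).
\bibitem[Tia]{Tia} G. Tian, \emph{A third derivative estimate for Monge-Ampère equations with conic singularities}, Chinese Ann. Math. Ser. B 38 (2017).
\bibitem[Tos]{Tos} V. Tosatti, \emph{Transcendental Morse inequality on Kähler manifolds}, arXiv:2608.30153.
\bibitem[Tru]{Tru} A. Trusiani, \emph{Smooth Monge-Ampère solutions in big cohomology classes}, arXiv:2612.18955.
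\bibitem[TWWY]{TWWY} V. Tosatti, Y. Wang, B. Weinkove, X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).
\end{thebibliography}
\end{document}
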